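\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
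\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Periodic vortex pairs on arbitrary closed surfaces]{Periodic vortex pairs on arbitrary closed surfaces: degenerate geodesics and prescribed periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartsch and Pistoia proved that two point vortices of opposite strengths on a closed oriented surface have periodic orbits of every small period near a nondegenerate closed geodesic. We replace nondegeneracy by a degree condition, and we allow any number of dipoles on several disjoint geodesics. For embedded geodesics of nullity one this is the weakest possible local hypothesis: if it fails, a neighborhood of the geodesic embeds isometrically into a torus on which no narrow dipole stays near the geodesic. Without any hypothesis on the metric we show that every small $T>0$ is the minimal period of a dipole, and that every high energy level carries infinitely many periodic orbits. In positive genus the period need not be small: for every metric, every $T>0$ and every primitive free homotopy class there is a solution in that class with minimal period $T$. On the round sphere the minimal periods are bounded.
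\end{abstract}

\keywords{point vortices, vortex dipoles, periodic solutions, minimal period, degenerate closed geodesics, Finsler metrics, Floer homology}
\subjclass[2020]{Primary 76B47; Secondary 37J46, 53C22, 53D40}

\maketitle

\section{Introduction}\label{sec:intro}

Concentrated vortices in a two-dimensional ideal fluid are commonly modelled by finitely many interacting points. Let $(\Si,g)$ be a smooth, closed, connected, oriented Riemannian surface with area form $\Om$, and let $J$ be the rotation by $\pi/2$. In the Green--Robin model, vortices $p_1,\dots,p_N\in\Si$ with strengths $\ka_a\ne0$ obey
\begin{equation}\label{HSN}
 \ka_a\dot p_a=J\nabla_{p_a}\cH_N,\qquad
 \cH_N=-\sum_{a\ne b}\ka_a\ka_bG(p_a,p_b)+\sum_a\ka_a^2R(p_a).
\end{equation}
Here $G$ is the Green function of the Laplace--Beltrami operator, and
\[
 R(p)=\lim_{p'\to p}\Big(-\frac1{2\pi}\log d_g(p,p')-G(p,p')\Big)
\]
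is the Robin function; see \cite{BK}. As in \cite{BP}, we do not include the coupling to harmonic vector fields which is present in the Euler equations in positive genus \cite{GGK,Gus}. Our main concern is the vortex pair $N=2$, $\ka_1=1=-\ka_2$. Its equations can be written as
\begin{equation}\label{HS}
 \om(\dot p,\cdot\,)=-d\cH,\qquad \om=\pi_1^*\Om-\pi_2^*\Om,\qquad \cH=2G(p_1,p_2)+R(p_1)+R(p_2),
\end{equation}
where $\pi_1,\pi_2$ are the projections of $\Si\times\Si$.

When $p_1$ and $p_2$ are close the pair is called a dipole. Kimura \cite{Kim} conjectured that dipoles follow geodesics in the limit of zero separation. Proofs are due to Boatto and Koiller \cite{BK}, Gustafsson \cite{Gus}, and Drivas, Glukhovskiy and Khesin \cite{DGK}. Bartsch and Pistoia \cite[Theorem~2.1]{BP} recently showed that a \emph{nondegenerate} closed geodesic is the limit of periodic dipoles whose periods fill a \emph{small} interval $(0,T_0)$. They also computed the first correction to the limit motion, and they asked whether several dipoles can travel periodically along one closed geodesic, or along distinct ones \cite[Remark~2.2\,f)]{BP}. For periodic solutions in planar domains we refer to Bartsch and Sacchet \cite{BS} and to F\'ejoz and Wang \cite{FW}, and for positive vortices on a sphere to Wang \cite{Wang}.

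We investigate how far the two restrictions in the theorem of Bartsch and Pistoia, nondegeneracy and smallness of the period, can be removed. Theorem~\ref{thm:local} replaces nondegeneracy by a degree condition. It also answers the question about several dipoles when the geodesics are embedded and disjoint. Theorem~\ref{thm:sharp} shows that not every closed geodesic is a limit of periodic dipoles, and that the degree condition is optimal in nullity one. Theorem~\ref{thm:global} makes no assumption on the metric. It gives all small minimal periods on every surface, and all minimal periods $T\in(0,\infty)$ on every surface other than the sphere.

All three proofs use the fact that on each high energy level \eqref{HS} is \emph{exactly} a reparametrized geodesic flow of a reversible Finsler metric. This refines an idea from \cite{BK} and \cite[Section~4]{DGK}, where a neighborhood of the diagonal is viewed as part of $T^*\Si$ and the geodesic flow is found at leading order. For large periods we use the principle that a Hamiltonian which is large on a Lagrangian submanifold has noncontractible periodic orbits. It is due to Gatien and Lalonde \cite{GL} and to Biran, Polterovich and Salamon \cite{BPS}. In our problem the Hamiltonian is singular along the Lagrangian diagonal, and the task is to rule out the orbits created by truncating it.

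Section~\ref{sec:results} contains the statements. The Finsler metrics are constructed in Section~\ref{sec:prelim}, and the three theorems are proved in Sections~\ref{sec:local}, \ref{sec:sharp} and~\ref{sec:global}.

\section{Statement of results}\label{sec:results}

Let $\Ga$ be a closed geodesic of length $L$ with unit speed parametrization $\ga:\R/L\Z\to\Si$. It is \emph{prime} if it is not an iterate of a shorter one. In the Fermi coordinates $\Phi(x,y)=\exp_{\ga(x)}(yJ\dot\ga(x))$ the metric is $\la^2dx^2+dy^2$ with $\la=1-\frac12K(\ga(x))y^2+O(y^3)$, where $K$ is the Gauss curvature. The graph of a small function $y\in C^2(\R/L\Z)$ has length
\[
 \cL(y)=\int_0^L\sqrt{\la(x,y)^2+y'^2}\dd x .
\]
The linearization at $0$ of the $L^2$-gradient $\nabla\cL:C^2\to C^0$ is the Jacobi operator $\cJ_\Ga h=-h''-K(\ga)h$. The \emph{nullity} $\dim\ker\cJ_\Ga$ is $0$, $1$ or $2$, and $\Ga$ is \emph{nondegenerate} if it is $0$. We use the standard reduction to the kernel, cf.\ \cite{GM}. For small $\xi\in\ker\cJ_\Ga$ there is a unique small $w(\xi)\perp\ker\cJ_\Ga$ with $\nabla\cL(\xi+w(\xi))\in\ker\cJ_\Ga$. It is smooth in $\xi$, and $w(\xi)=O(|\xi|^2)$. The \emph{reduced length} $\ell(\xi):=\cL(\xi+w(\xi))$ satisfies
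\begin{equation}\label{eq:ell}
 \nabla\ell(\xi)=\nabla\cL(\xi+w(\xi)).
\end{equation}
We call $\Ga$ \emph{essential} if it is nondegenerate, or if every neighborhood of $0$ in $\ker\cJ_\Ga$ contains the closure of an open set $V$ with
\begin{equation}\label{eq:essential}
 \nabla\ell\ne0\ \text{ on }\pa V\qquad\text{and}\qquad \deg(\nabla\ell,V,0)\ne0 .
\end{equation}
In nullity one this says that $\ell$ is not monotone on any neighborhood of $0$. An essential geodesic need not be isolated.

\begin{Thm}\label{thm:local}
Let $\Ga_1,\dots,\Ga_k$ be pairwise disjoint essential closed geodesics, with lengths $L_j$, parametrizations $\ga_j$ and Fermi coordinates $\Phi_j$. Let $\ka_j>0$, and let $n_j\ge1$ be integers such that
\begin{equation}\label{eq:nocollision}
 \ga_j(x+iL_j/n_j)\ne\ga_j(x)\qquad\text{for all $x\in\R$ and $i=1,\dots,n_j-1$.}
\end{equation}
Then for every sufficiently small $T>0$ there are curves $z_j^\pm:\R\to\R^2$ with
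\[
 z_j^\pm(t+n_jT)=z_j^\pm(t)+(L_j,0)
\]
such that the points $\Phi_j\big(z_j^\pm(t+iT)\big)$, $1\le j\le k$, $0\le i<n_j$, with strengths $\pm\ka_j$, solve \eqref{HSN}. There are phases $\theta_j(T)$, and numbers $\de_T\to0$ as $T\to0$, such that uniformly in $t$
\begin{equation}\label{eq:asymptotics}
\begin{aligned}
 \tfrac12\big(z_j^+(t)+z_j^-(t)\big)&=\Big(\theta_j(T)+\frac{L_jt}{n_jT},\,0\Big)+O(\de_T),\\
 z_j^+(t)-z_j^-(t)&=\frac{\ka_jn_jT}{\pi L_j}\big((0,1)+O(\de_T)\big).
\end{aligned}
\end{equation}
If all $\Ga_j$ are nondegenerate one can take $\de_T=T^2$. If $\Ga_j$ is prime then the dipoles following it have minimal period $n_jT$.
\end{Thm}

Condition \eqref{eq:nocollision} holds if $n_j=1$ or if $\Ga_j$ is embedded. The next result is a converse.

\begin{Thm}\label{thm:sharp}
Let $\Ga$ be an embedded closed geodesic of nullity one which is not essential. Then some neighborhood of $\Ga$ embeds isometrically into a Riemannian torus $(\Si',g')$ with the following property. There is $\de>0$ such that no solution of \eqref{HS} on $\Si'$, periodic or not, satisfies
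\[
 d_{g'}(p_1(t),p_2(t))<\de\quad\text{and}\quad d_{g'}(p_1(t),\Ga)<\de\qquad\text{for all }t\in\R .
\]
\end{Thm}

If the geodesic is not prescribed, no hypothesis is needed. A free homotopy class of loops is \emph{primitive} if it is nontrivial and contains no multiply covered loop.

\begin{Thm}\label{thm:global}
Let $(\Si,g)$ be any closed, connected, oriented Riemannian surface.
\begin{enumerate}
\item[a)] For every sufficiently large $E$ the level $\cH=E$ carries infinitely many geometrically distinct periodic orbits of \eqref{HS}.
\item[b)] For every sufficiently small $T>0$ there is a solution $p^T$ of \eqref{HS} with minimal period $T$. Every sequence $T\to0$ has a subsequence along which $p_1^T(T\,\cdot)$ and $p_2^T(T\,\cdot)$ converge uniformly to the same prime closed geodesic.
\item[c)] Suppose that $\Si$ is not a sphere. Then for every $T>0$ and every primitive class $\al$ there is a solution of \eqref{HS} with minimal period $T$ such that both loops $p_1,p_2:\R/T\Z\to\Si$ represent $\al$. In particular, every $T>0$ is the minimal period of infinitely many geometrically distinct solutions.
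\end{enumerate}
\end{Thm}

\begin{Rem}
a) For one nondegenerate geodesic, $n_1=\ka_1=L_1=1$ and $T=2\pi\varepsilon$, Theorem~\ref{thm:local} reduces to the existence statement of \cite[Theorem~2.1]{BP}, with the same orders in the errors. In that case Bartsch and Pistoia also prove smooth dependence on $T$. We make no such claim in general.

b) An isolated closed geodesic which locally minimizes length is essential, because the degree at an isolated minimum is $1$. For the metric $(1+y^\nu)^2dx^2+dy^2$ near $\R/\Z\times\{0\}$, with an integer $\nu\ge3$, the geodesic $y=0$ is isolated, $\ker\cJ_\Ga$ consists of the constants, and $\ell(\xi)=1+\xi^\nu$. Theorem~\ref{thm:local} applies if $\nu$ is even, and Theorem~\ref{thm:sharp} if $\nu$ is odd.

c) By Theorems~\ref{thm:local} and~\ref{thm:sharp}, an embedded closed geodesic of nullity at most one is a limit of periodic dipoles in every closed oriented surface containing a neighborhood of it if and only if it is essential. In nullity two we only prove sufficiency.

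d) The restriction to small $T$ in Theorem~\ref{thm:global}\,b) is necessary. On the unit sphere in $\R^3$ one has $\cH=-\frac1\pi\log|p_1-p_2|$ and $\dot p_i=\pi^{-1}|p_1-p_2|^{-2}(p_1-p_2)\times p_i$. Hence every nonconstant solution has minimal period $2\pi^2|p_1-p_2|<4\pi^2$. We do not know which metrics on the sphere admit all minimal periods.

e) Part c) is not perturbative. For large $T$ the two vortices need not be close to each other or to a geodesic.
\end{Rem}

\noindent\textit{Strategy of the proofs.}
On the short geodesic segment joining the two vortices we choose a center $q$, slightly different from the midpoint, for which $\om$ becomes exactly the canonical form of $T^*\Si$. This yields the Finsler metrics and a formula for the period. After rescaling, a system of dipoles is a perturbation of uncoupled systems with Lagrangian $\log|\dot q|$. A Lyapunov--Schmidt reduction and the Conley index then give Theorem~\ref{thm:local}. If $\ell$ is monotone, the first correction of the Finsler metric can remove all nearby closed geodesics. We force it to do so by attaching a thin handle close to $\Ga$, which gives Theorem~\ref{thm:sharp}. For Theorem~\ref{thm:global}\,c) we truncate $\cH$ at a large height. The period formula locates the action of the orbits created by the truncation, and we find an orbit whose action is different.

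\section{Preliminaries: dipoles as Finsler geodesics}\label{sec:prelim}

Near the diagonal $\cH=-\frac1\pi\log d_g+F$, where $F$ is smooth, symmetric and vanishes on the diagonal; see \cite[Section~3]{BP}. Hence $dF=0$ on the diagonal, and the Hessian of $F(\cdot,q)$ at $q$ defines a symmetric tensor field $A$ on $\Si$. We set
\[
 \varrho:=e^{-\pi\cH},\qquad\text{so that}\qquad \varrho=d_g\,e^{-\pi F}\quad\text{near the diagonal.}
\]
The quotient $\varrho/d_g$ is bounded above and below by positive constants. Let $S\Si$ be the unit tangent bundle, let $q$ denote the base point of $u\in S\Si$, and let $\vartheta=\langle u,dq\rangle$ be the Liouville form on $S\Si$. In this section $O(r^n)$ stands for $r^n$ times a smooth function.

\begin{Prop}\label{prop:normal}
There are $r_0>0$ and smooth functions $s_1,s_2,f$ on $(-r_0,r_0)\times S\Si$ such that
\[
 \Psi(r,u):=\big(\exp_q(s_1Ju),\,\exp_q(s_2Ju)\big)
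\]
maps $(0,r_0)\times S\Si$ diffeomorphically onto $\{0<\varrho<r_0\}$, with
\begin{equation}\label{eq:normal}
 \varrho\circ\Psi=r,\qquad \Psi^*\om=-d(rf\vartheta).
\end{equation}
Moreover $s_1+s_2=O(r^2)$, $s_1-s_2=r+O(r^3)$, $f(r,-u)=f(r,u)$, and
\begin{equation}\label{eq:f}
 f(r,u)=1+r^2f_2(u)+O(r^4),\qquad f_2(u)=\frac\pi2A(Ju,Ju)-\frac{K(q)}{24}.
\end{equation}
\end{Prop}

\begin{proof}
Let $\sigma_u(s)=\exp_q(sJu)$. Let $j_0,j_1$ be the solutions of $j''+K(\sigma_u)j=0$ with $(j,j')(0)=(1,0)$ and $(0,1)$, respectively. We write $s_1=b+a/2$, $s_2=b-a/2$ and determine $b$ and $a$ from
\begin{equation}\label{eq:center}
 \int_{-1/2}^{1/2}j_1(b+ta)\dd t=0,\qquad
 a\,\exp\big(-\pi F(\sigma_u(s_1),\sigma_u(s_2))\big)=r .
\end{equation}
The integral is even in $a$. At $a=b=0$ it vanishes and has $b$-derivative $1$. So the first equation defines a smooth function $b=b(a,u)=O(a^2)$ which is even in $a$. Since $F$ is symmetric, the left hand side of the second equation is then odd in $a$, and equal to $a-\frac\pi2A(Ju,Ju)a^3+O(a^5)$. Therefore
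\begin{equation}\label{eq:a}
 a=r+\frac\pi2A(Ju,Ju)r^3+O(r^5)
\end{equation}
is smooth and odd in $r$, and $\varrho\circ\Psi=r$ for $r>0$.

The map $(a,u)\mapsto(\sigma_u(a/2),\sigma_u(-a/2))$, for small $a>0$, is a diffeomorphism onto a punctured neighborhood of the diagonal. The map $\Psi$ is obtained by composing it with a smooth map of $\R\times S\Si$, defined near $\{0\}\times S\Si$, which agrees with the identity to first order along that set. This proves that $\Psi$ is a diffeomorphism as stated.

To compute $\Psi^*\om$ consider $e(s,u)=\sigma_u(s)$ and the connection form $\psi=\langle\nabla u,Ju\rangle$ on $S\Si$. Let $U(s)$ be the parallel transport of $u$ along $\sigma_u$, so that $\pa_se=JU$. A variation of $u$ produces a Jacobi field along $\sigma_u$ with initial value $dq$ and initial derivative $J\nabla u=-\psi u$. Its $U$-component is $j_0\vartheta-j_1\psi$. Consequently
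\[
 \iota_{\pa_s}e^*\Om=-j_0\vartheta+j_1\psi .
\]
The homotopy formula, applied to $t\mapsto e(b+ta,u)$ for $|t|\le\frac12$, gives
\[
 \Psi^*\om=d\left(-\Big(\int_{s_2}^{s_1}j_0\dd s\Big)\vartheta+\Big(\int_{s_2}^{s_1}j_1\dd s\Big)\psi\right).
\]
The second integral vanishes by \eqref{eq:center}. The first one is odd in $r$ and equals $a-K(q)a^3/24+O(a^5)$. We call it $rf$, and \eqref{eq:f} follows from \eqref{eq:a}. Finally, replacing $u$ by $-u$ replaces $\sigma_u(s)$, $j_0(s)$, $j_1(s)$ by $\sigma_u(-s)$, $j_0(-s)$, $-j_1(-s)$. So it replaces $(s_1,s_2)$ by $(-s_2,-s_1)$ and does not change $f$.
\end{proof}

We decrease $r_0$ whenever necessary. The covector $P:=rf(r,u)\langle u,\cdot\,\rangle\in T_q^*\Si$ identifies $\{0<\varrho<r_0\}$ with a punctured neighborhood of the zero section of $T^*\Si$, and
\begin{equation}\label{eq:canonical}
 P\,dq=rf\vartheta,\qquad \om=dq\wedge dP,\qquad \cH=-\tfrac1\pi\log r .
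\end{equation}
For small $|r|$ the curves $\{f(r,u)\langle u,\cdot\,\rangle:u\in S_q\Si\}$ are centrally symmetric and positively curved. Hence they are the dual unit circles of the reversible Finsler metric
\[
 N_r(v):=\max_{u\in S_q\Si}f(r,u)\langle u,v\rangle,\qquad v\in T_q\Si .
\]
For $v\ne0$ the maximum is unique and nondegenerate, so $N_r(v)$ is smooth in $(r,v)$, and
\begin{equation}\label{eq:N}
 N_r(v)=|v|\big(1+r^2f_2(v/|v|)+O(r^4)\big).
\end{equation}
Let $\cL_r(c)$ denote the $N_r$-length of a curve $c$.

\begin{Prop}\label{prop:finsler}
For $0<r<r_0$ the projection to the center $q$ is a bijection from the orbits of \eqref{HS} on $\{\varrho=r\}$ onto the oriented geodesics of $N_r$. The solution corresponding to a closed geodesic $c$ satisfies $\int P\,dq=r\cL_r(c)$, and it runs through $c$ in the time
\begin{equation}\label{eq:period}
 \pi r\,\pa_r\big(r\cL_r(c)\big)=\pi r\cL_r(c)\big(1+O(r^2)\big).
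\end{equation}
The derivative is taken with $c$ fixed, and the error is uniform in $c$.
\end{Prop}

\begin{proof}
Let $X$ be the vector field of \eqref{HS}. Evaluating $\om(X,\cdot\,)=-d\cH$ on $\pa_r$ and using \eqref{eq:normal} we obtain
\begin{equation}\label{eq:time}
 \pi r\,\pa_r(rf)\,\vartheta(X)=1 .
\end{equation}
The level $\{\varrho=r\}$ is the dual unit circle bundle of $N_r$, dilated by $r$. The orbits of $X$ are its characteristics, and by \eqref{eq:time} they are oriented so that $P\,dq>0$. These are the orbits of the geodesic flow of $N_r$. Along them $u$ is the maximizer in the definition of $N_r(\dot q)$. Thus $rN_r(\dot q)=rf\vartheta(X)$ and $\pa_r(rN_r)(\dot q)=\pa_r(rf)\vartheta(X)$. Integrating these identities and using \eqref{eq:time} and \eqref{eq:N} completes the proof.
\end{proof}

Near a closed geodesic $\Ga$ of $g$ we write the geodesics of $N_r$ as graphs $y(x)$ in Fermi coordinates. We denote by $\cP_r$ the Poincar\'e map $(y,y')(0)\mapsto(y,y')(L)$, which depends smoothly on $r$. The matrix $D\cP_0(0)$ has determinant $1$, and its fixed vectors correspond to the elements of $\ker\cJ_\Ga$.

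\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{The rescaled action}
Label the dipoles by $\iota=(j,i)$ with $i\in\Z/n_j\Z$, put $\ka_\iota=\ka_j$, and use the coordinates of Section~\ref{sec:prelim} for each pair $(p_\iota^+,p_\iota^-)$. The symplectic form of \eqref{HSN} is $\sum\ka_\iota\,dq_\iota\wedge dP_\iota$, and
\[
 -\cH_N=\sum_\iota\frac{\ka_\iota^2}\pi\log r_\iota
 +\sum_{\iota\ne\iota'}\ka_\iota\ka_{\iota'}\sum_{\epsilon,\epsilon'=\pm}\epsilon\epsilon'\,G\big(p_\iota^\epsilon,p_{\iota'}^{\epsilon'}\big).
\]
If the centers stay apart, the innermost sum is smooth up to $r_\iota=0$ and $r_{\iota'}=0$, and it vanishes if either is zero. Hence it is $r_\iota r_{\iota'}$ times a smooth function. We substitute $t=T\tau$ and $\ka_\iota P_\iota=T\widehat P_\iota$, so that $\ka_\iota r_\iota=T|\widehat P_\iota|(1+O(T^2))$. After dropping a constant, \eqref{HSN} becomes the canonical system for $(q,\widehat P)$ with Hamiltonian
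\[
 \sum_\iota\frac{\ka_\iota^2}\pi\log|\widehat P_\iota|+O(T^2).
\]
This function is smooth up to $T=0$. For $T=0$ its fiber derivative is the diffeomorphism $\widehat P_\iota\mapsto\ka_\iota^2\widehat P_\iota/(\pi|\widehat P_\iota|^2)$ of the punctured fibers. So on compact sets we may apply the Legendre transform for small $T$. Up to a constant we obtain the Lagrangian
\[
 \mathscr L_T=\sum_\iota\frac{\ka_\iota^2}\pi\log|q_\iota'|+O(T^2).
\]
By \eqref{eq:nocollision} and disjointness, we may assume that it is defined near all the motions $q_{j,i}(\tau)=\ga_j(\theta_j+L_j(\tau+i)/n_j)$, $\theta\in\R^k$. It is invariant under the relabelling $(j,i)\mapsto(j,i+1)$.

Consider the affine space of $k$-tuples $q$ of $C^2$-curves $q_j=(x_j,y_j)$, written in the coordinates $\Phi_j$, with $q_j(\tau+n_j)=q_j(\tau)+(L_j,0)$. It contains the tuples $q^\theta$ given by $q_j^\theta(\tau)=(\theta_j+L_j\tau/n_j,0)$. Near these we set $q_{j,i}(\tau):=q_j(\tau+i)$ and
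\[
 \cA_T(q):=\int_0^1\mathscr L_T\big((q_\iota,q_\iota')_\iota\big)\dd\tau,
 \qquad\text{so that}\qquad
 \cA_0(q)=\sum_j\frac{\ka_j^2}\pi\int_0^{n_j}\log|q_j'|\dd\tau .
\]
By the invariance under relabelling, the boundary terms in the first variation cancel, and the Euler--Lagrange expression of the dipole $(j,i)$ is that of $(j,0)$ shifted by $i$. Thus the $L^2$-gradient $\nabla\cA_T:C^2\to C^0$ exists and is smooth in $(T,q)$. Its zeros give solutions of \eqref{HSN} of the required form.

\subsection{Reduction to finite dimensions}
Define $\Theta_j(q)\in\R$ and $\Xi_j(q)\in\ker\cJ_{\Ga_j}$ by
\[
 \Theta_j(q)=\frac1{n_j}\int_0^{n_j}\Big(x_j-\frac{L_j\tau}{n_j}\Big)\dd\tau,\qquad
 \langle\Xi_j(q),h\rangle_{L^2}=\int_0^{n_j}y_j\,h(x_j)\,x_j'\dd\tau
\]
for $h\in\ker\cJ_{\Ga_j}$. Observe that $\Xi_j$ does not depend on the parametrization of $q_j$. We solve the constrained problem
\begin{equation}\label{eq:constrained}
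 \nabla\cA_T(q)=\mu\cdot\nabla(\Theta,\Xi)(q),\qquad (\Theta,\Xi)(q)=(\theta,\xi)
\end{equation}
for $q$ and the Lagrange multiplier $\mu$. For $T=0$ and $\xi=0$ it has the solution $(q^\theta,0)$.

Write a variation of $q_j^\theta$ as $(\phi,y)$, regarded as a function of $x=\theta_j+L_j\tau/n_j$. The quadratic part of $\log|q_j'|$ is $\frac12(-\phi_x^2+y_x^2-K(\ga_j)y^2)$. So the linearization of $\nabla\cA_0$ at $q^\theta$ is the direct sum of the operators
\[
 (\phi,y)\mapsto\frac{\ka_j^2}\pi\big(\phi_{xx},\cJ_{\Ga_j}y\big).
\]
Its range is the orthogonal complement of its kernel, and the gradients at $q^\theta$ of the components of $(\Theta,\Xi)$ form a basis of this kernel. Hence the linearization of \eqref{eq:constrained} with respect to $(q,\mu)$ is an isomorphism. The problem is unchanged when $L_j$ is added to both $x_j$ and $\theta_j$, so $\theta$ effectively ranges over the torus $\T=\prod_j\R/L_j\Z$. For all $\theta$ and small $T$, $\xi$ the implicit function theorem gives a locally unique solution, smooth in $(T,\theta,\xi)$, with
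\begin{equation}\label{eq:q-est}
 \|q(T,\theta,\xi)-q^\theta\|_{C^2}=O(|\xi|+T^2).
\end{equation}
The function $W_T(\theta,\xi):=\cA_T(q(T,\theta,\xi))$, $\theta\in\T$, has gradient $\mu$. Its critical points therefore give zeros of $\nabla\cA_T$.

We now compute $W_0$. Parametrize the graph of $\xi_j+w_j(\xi_j)$ with constant speed, and shift the parameter so that $\Theta_j=\theta_j$. This curve has $\Xi_j=\xi_j$. At a curve of constant speed the first variation of $\int_0^{n_j}\log|q_j'|\dd\tau$ is $n_j$ times that of the logarithm of the length. By \eqref{eq:ell} the first variation of the length is $\langle\nabla\ell_j(\xi_j),d\Xi_j\rangle$ for variations through graphs. The same then holds for all variations, since neither functional depends on the parametrization. So these curves solve \eqref{eq:constrained} for $T=0$, and by uniqueness
\begin{equation}\label{eq:W0}
 W_0(\theta,\xi)=\sum_j\frac{n_j\ka_j^2}\pi\log\frac{\ell_j(\xi_j)}{n_j}.
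\end{equation}

\subsection{Conclusion of the proof}
Since $\T$ has Euler characteristic zero, the degree alone does not give a critical point of $W_T$. We use the Conley index \cite{Con}.

\begin{Lem}\label{lem:conley}
Let $V\subset\R^d$ be open and bounded. Let $W_0$ be smooth near $\overline V$, with $\nabla W_0\ne0$ on $\pa V$ and $\deg(\nabla W_0,V,0)\ne0$. Then every smooth function $W$, defined near $\T\times\overline V$ and sufficiently $C^1$-close to $(\theta,\xi)\mapsto W_0(\xi)$, has a critical point in $\T\times V$.
\end{Lem}

\begin{proof}
Let $Z\subset V$ be the critical set of $W_0$ and $s=\frac12\dist(Z,\pa V)$. Choose $c>0$ with $|\nabla W_0|\ge c$ on $\{\xi\in\overline V:\dist(\xi,Z)\ge s\}$. By Sard's theorem and the additivity of the degree, there are regular values $a<b$ with $b-a<cs$ such that $\nabla W_0$ has nonzero degree on $V\cap\{a<W_0<b\}$.

Consider a complete gradient line in $\mathcal N=\overline V\cap\{a\le W_0\le b\}$. Its limit sets lie in $Z$, so $a<W_0<b$ along it. It cannot meet $\pa V$, because $W_0$ would change by at least $cs$ on the way. Thus $\mathcal N$ is an isolating neighborhood. The Euler characteristic of the Conley index of an isolating neighborhood equals the degree of the vector field on it, up to sign \cite{McC}. Hence the index of $\mathcal N$ has nonzero rational homology. By the K\"unneth formula so does the index of $\T\times\mathcal N$. By continuation this remains true for the gradient flow of $W$. So $\T\times\mathcal N$ contains in its interior a nonempty compact invariant set of that flow, and therefore a critical point of $W$.
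\end{proof}

If all $\Ga_j$ are nondegenerate, the variable $\xi$ is absent and we take a minimum of $W_T$ on $\T$. Otherwise let $V$ be the product of sets $V_j$ as in \eqref{eq:essential}, one for each degenerate $\Ga_j$. By \eqref{eq:W0} and the product formula for the degree, Lemma~\ref{lem:conley} applies to $W_T$ for small $T$. Since $V$ can be taken arbitrarily close to $0$, we obtain critical points $(\theta(T),\xi(T))$ with $\xi(T)\to0$.

Put $\de_T=|\xi(T)|+T^2$. By \eqref{eq:q-est} and the Legendre transform,
\[
 u_\iota=(1,0)+O(\de_T),\qquad r_\iota=\frac{\ka_jn_jT}{\pi L_j}\big(1+O(\de_T)\big).
\]
Proposition~\ref{prop:normal} gives $\frac12(z^++z^-)=q+O(r^2)$ and $z^+-z^-=rJu+O(r^3)$ in Fermi coordinates. This proves \eqref{eq:asymptotics}. Finally, a nonconstant $C^1$-limit of multiply covered loops is multiply covered. So if $\Ga_j$ is prime and $T$ is small, the center of each of its dipoles has minimal period $n_jT$. Then so does the dipole. \qed

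\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Since $\Ga$ is not essential, we can choose a generator $h$ of $\ker\cJ_\Ga$ such that $s\mapsto\ell(sh)$ is nondecreasing near $0$. For any closed surface containing a neighborhood of $\Ga$ we define
\begin{equation}\label{eq:M}
 M:=\int_0^L\Big(\frac\pi2\,\pa_yA_{yy}\,h-\pi A_{xy}\,h'-\frac1{24}\,\pa_yK\,h\Big)\Big|_{y=0}\dd x ,
\end{equation}
where $A_{xy}$, $A_{yy}$ are components of $A$ in Fermi coordinates. This is $-\frac18$ times the $L^2$-product of $h$ with the forcing term of the inhomogeneous Jacobi equation derived in \cite{BP}. Through $A$ it depends on the whole surface. The theorem follows from the next two lemmas.

\begin{Lem}
If $M>0$, there is $\de>0$ such that no solution of \eqref{HS} satisfies $d_g(p_1(t),p_2(t))<\de$ and $d_g(p_1(t),\Ga)<\de$ for all $t\in\R$.
\end{Lem}

\begin{proof}
The unit tangent $u$ of the graph of $y$ satisfies $Ju=(-y',1)$ up to terms quadratic in $(y,y')$, and the line element is $dx$ up to such terms. By \eqref{eq:f}, $M$ is therefore the derivative of $\int f_2(u)\dd s$ at $y=0$ in the direction $h$.

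Apply the reduction of Section~\ref{sec:results} to $\cL_r$, with the same splitting. This gives $w_r(s)\perp h$ and $\ell_r(s)=\cL_r(sh+w_r(s))$, smooth in $(r,s)$. The critical points of $\ell_r$ correspond to the fixed points of $\cP_r$ in a fixed neighborhood of $0$. We have $\pa_r\ell_r(s)=(\pa_r\cL_r)(sh+w_r(s))$ and $w_0'(0)=0$. Thus \eqref{eq:N} yields
\[
 \ell_r'(s)=\ell_0'(s)+r^2\big(M+O(|s|+r)\big).
\]
Since $\ell_0'\ge0$, this is positive for small $|s|$ and small $r>0$. Hence there is a neighborhood of $0$ in which $\cP_r$ has no fixed point for any small $r>0$.

Next we exclude complete orbits. Since the nullity is one, there are linear coordinates $(a,b)$ in which $D\cP_0(0)(a,b)=(a+b,b)$. Replace $b$ by the new coordinate $a\circ\cP_r-a$. On a small square, independent of $r$, we then have
\[
 \cP_r(a,b)=\big(a+b,\,B_r(a,b)\big),\qquad\pa_bB_r>0 .
\]
As there is no fixed point, $B_r(\cdot,0)$ has no zero. Suppose that it is positive, so that $B_r(a,b)>0$ for $b\ge0$. If a complete orbit stays in the square, its closure is compact and invariant. Let $z$ be a point of the closure where $a$ is maximal. Then $b(\cP_r^{-1}z)=a(z)-a(\cP_r^{-1}z)\ge0$. Hence $b(z)>0$ and $a(\cP_rz)>a(z)$, a contradiction. If $B_r(\cdot,0)<0$ we use the minimum of $a$ instead.

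A solution as in the statement has $r=O(\de)$, and its center is a complete $N_r$-geodesic in the strip $|y|<2\de$. Along it the second derivative of $y$ with respect to arc length is bounded, so the first derivative is $O(\sqrt\de)$. Thus the geodesic is a graph over the whole $x$-axis with $(y,y')$ small. Its orientation is irrelevant because $N_r$ is reversible. For small $\de$ it yields a complete orbit of $\cP_r$ in the square, which is impossible.
\end{proof}

\begin{Lem}
Some neighborhood of $\Ga$ embeds isometrically into a Riemannian torus for which $M>0$.
\end{Lem}

\begin{proof}
We recall the effect of a conformal change $g\mapsto e^{2\varphi}g$; see \cite{BK}. The Green function changes by $\phi(p_1)+\phi(p_2)$ for some smooth function $\phi$, so $R$ changes by $-2\phi-\varphi/2\pi$. Consequently
\begin{equation}\label{eq:conformal}
 \varrho\quad\text{is multiplied by}\quad e^{(\varphi(p_1)+\varphi(p_2))/2}.
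\end{equation}

Identify a tubular neighborhood of $\Ga$ conformally with a bounded domain in $\C$, so that $g=e^{2\varphi}|dz|^2$ there. Choose $x_0$ with $h(x_0)\ne0$, and let $\epsilon=\pm1$ be the sign of $h(x_0)$. For small $\eta>0$ set $z_0=\Phi(x_0,\epsilon\eta)$ and $\tau=e^{-1/\eta}$. Let $\Si_\eta$ be the torus obtained from $\C\setminus\{z_0\}$ by identifying $z$ with $z_0+\tau(z-z_0)$. On the strip $|y|\le\eta/2$ we have $c\eta\le|z-z_0|\le C$. Hence this strip embeds into $\Si_\eta$ when $\eta$ is small. Extend $g$ from the strip $|y|\le\eta/4$ to a metric in the conformal class of $\Si_\eta$.

Put $\zeta=(z_1-z_0)/(z_2-z_0)$ and $Q(\zeta)=\prod_{n\ge1}(1-\tau^n\zeta)(1-\tau^n/\zeta)$. The function
\[
 \log\big|(1-\zeta)Q(\zeta)\big|-\tfrac12\log|\zeta|-\tfrac\eta2\log^2|\zeta|
\]
is invariant under $\zeta\mapsto\tau\zeta$, because this substitution multiplies $(1-\zeta)Q(\zeta)$ by $-1/\zeta$. It has a logarithmic pole at $\zeta=1$, and otherwise constant Laplacian for the flat metric $|dz|^2/|z-z_0|^2$ on $\Si_\eta$. So it equals $-2\pi G$ for this metric, up to a constant. The Robin function of a flat torus is constant, and $\varrho/d_g\to1$ at the diagonal. With \eqref{eq:conformal} we obtain, for our metric and $z_1,z_2$ near $\Ga$,
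\[
 \varrho=e^{(\varphi(z_1)+\varphi(z_2))/2}\,|z_1-z_2|\,
 \exp\Big(-\frac\eta2\big(v(z_1)-v(z_2)\big)^2\Big)\frac{|Q(\zeta)|}{Q(1)},
\]
where $v(z):=\log|z-z_0|$. The first two factors do not depend on $\eta$. The logarithm of the last one tends to $0$ in $C^3$ as $\eta\to0$, since $\tau$ is exponentially small. From $F=-\frac1\pi\log(\varrho/d_g)$ we see that $A-\frac\eta\pi\,dv\otimes dv$ and its first derivatives stay bounded along $\Ga$. Therefore
\[
 M=\eta\int_0^L\big(v_yv_{yy}\,h-v_xv_y\,h'\big)\big|_{y=0}\dd x+O(1).
\]
For $y=0$ and $|x-x_0|\le L/2$, the derivatives of $v$ of order $n=1,2$ are bounded by $C(|x-x_0|+\eta)^{-n}$. So the term containing $h'$ contributes $O(1)$. Since $\la(x_0,0)=1$, the derivatives of $v(x_0+\eta X,\eta Y)$ converge, locally uniformly near $Y=0$, to those of $\frac12\log(X^2+(Y-\epsilon)^2)$. Dominated convergence gives
\[
 \lim_{\eta\to0}\eta M=\epsilon\,h(x_0)\int_\R\frac{1-X^2}{(1+X^2)^3}\dd X=\frac\pi4\,|h(x_0)|>0 .\qedhere
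\]
\end{proof}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

\subsection{High energies}
For large $E$ the level $\cH=E$ is $\{\varrho=r\}$ with $r=e^{-\pi E}<r_0$. By Proposition~\ref{prop:finsler} we need infinitely many geometrically distinct closed geodesics of $N_r$. In positive genus there are infinitely many primitive classes, and each contains a shortest closed geodesic. For the sphere we use the theorem of De Philippis, Marini, Mazzucchelli and Suhr \cite[Theorem~1.5]{DMMS}: every reversible Finsler metric on $S^2$ has infinitely many geometrically distinct closed geodesics. This proves a).

\subsection{Small periods}
If some prime closed geodesic is nondegenerate, b) follows from Theorem~\ref{thm:local}. We may therefore assume that all of them are degenerate.

We use the classical space of broken geodesics; see \cite{Kli}. It consists of the $\mathbf q=(q_i)_{i\in\Z/n\Z}\in\Si^n$ with $\mathcal E(\mathbf q):=n\sum_id_g(q_i,q_{i+1})^2<b$, where $b$ is large and $\sqrt{b/n}$ is less than the injectivity radius. Let $c\in(0,b)$ be the minimum of $\mathcal E$ in a nontrivial free homotopy class or, on the sphere, Birkhoff's minimax value. Let $\cK$ be the compact set of critical points at level $c$. The minimum and the minimax value depend continuously on the function in the $C^0$-topology. Hence, if smooth functions $\mathcal E^T$ agree with $\mathcal E$ outside a small compact neighborhood of $\cK$ and converge to $\mathcal E$ in $C^1$, then
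\begin{equation}\label{eq:stable}
 \text{$\mathcal E^T$ has critical points $\mathbf q^T$ with $\dist(\mathbf q^T,\cK)\to0$ as $T\to0$.}
\end{equation}

Let $d_r$ be the distance of $N_r$. Near $\cK$ consecutive points are distinct, so $l(r,\mathbf q):=\big(n\sum_id_r(q_i,q_{i+1})^2\big)^{1/2}$ is smooth there for small $|r|$. For small $|T|$ the function
\[
 s\mapsto\pi s\,l(Ts,\mathbf q)-\log s
\]
has a unique, nondegenerate, critical point near $1/(\pi l(0,\mathbf q))$. Let $S_T(\mathbf q)$ be the critical value, and set $\mathcal E_T:=\pi^{-2}e^{2S_T-2}$. This function is smooth in $(T,\mathbf q)$, and $\mathcal E_0=\mathcal E$. At a critical point of $\mathcal E_T$, $T>0$, we have with $r=Ts$
\[
 \pa_{\mathbf q}l=0,\qquad \pi r\,\pa_r(rl)=T .
\]
By the first equation $\mathbf q$ consists of equidistant points on a closed $N_r$-geodesic. By the first variation formula, $l$ and $\pa_rl$ are then the values of $\cL_r$ and $\pa_r\cL_r$ on this geodesic. By the second equation and \eqref{eq:period}, the corresponding solution of \eqref{HS} runs through it in time $T$.

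To obtain the \emph{minimal} period $T$ we use an observation of Shub and Sullivan \cite{SS}. A point of $\cK$ is the $m$-fold iterate of a prime closed geodesic $\Ga$. Since $\Ga$ is degenerate, both eigenvalues of $D\cP_0(0)$ equal $1$. If $\cP_r^m(z)=z$ with $r$ and $z$ small, then
\[
 0=\sum_{i=0}^{m-1}\big(\cP_r^i(\cP_rz)-\cP_r^i(z)\big)
 =\Big(\sum_{i=0}^{m-1}D\cP_0(0)^i+o(1)\Big)(\cP_rz-z).
\]
The matrix in parentheses is invertible, so $\cP_rz=z$. Thus for small $r\ge0$ every closed $N_r$-geodesic near the $m$-fold iterate of $\Ga$ has multiplicity exactly $m$. In particular the multiplicity is locally constant on $\cK$. Extend it to a locally constant function $m(\mathbf q)$ on a small neighborhood of $\cK$. Choose a cutoff function $\phi$ supported in this neighborhood and equal to $1$ near $\cK$, and apply \eqref{eq:stable} to
\[
 \mathcal E^T(\mathbf q):=\mathcal E(\mathbf q)+\phi(\mathbf q)\big(\mathcal E_{m(\mathbf q)T}(\mathbf q)-\mathcal E(\mathbf q)\big).
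\]
For small $T$ the point $\mathbf q^T$ is a critical point of $\mathcal E_{mT}$ with $m=m(\mathbf q^T)$. By the compactness of $\cK$, the corresponding closed $N_r$-geodesic has multiplicity exactly $m$. It is traversed in time $mT$, so the solution has minimal period $T$. The convergence statement follows from $r=O(T)$, \eqref{eq:stable} and \eqref{eq:time}. This proves b).

\subsection{Truncation}
For the proof of c) we fix $T>0$ and a primitive class $\al$. It suffices to find a $T$-periodic solution with both vortices in the class $\al$. Since $\al$ is primitive, $T$ is then the minimal period.

By an \emph{orbit of $H$} we mean a $1$-periodic solution of $\om(\dot z,\cdot\,)=-dH$ in the class $(\al,\al)$. Fix a smooth function $\chi$ with $\chi(s)=s$ for $s\le-1$, $\chi(s)=0$ for $s\ge1$, and $0\le\chi'\le1$. The function
\[
 H_C:=T\big(C+\chi(\cH-C)\big)
\]
extends smoothly to $\Si\times\Si$ and differs from $T\min\{\cH,C\}$ by at most $T$. An orbit of $H_C$ lies on a level of $\cH$. If $\cH\le C-1$ on it, rescaling time gives the solution we want. Otherwise we call it \emph{spurious}.

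Fix $C_0>0$ large, and let $C\ge C_0$. A spurious orbit lies on a level $\varrho=r$ with $r$ small. It is a reparametrized solution of \eqref{HS} with period $T\chi'(\cH-C)\le T$. Proposition~\ref{prop:finsler} therefore gives $0\le\int P\,dq\le T$, and so
\begin{equation}\label{eq:spurious}
 \Big|\int_zP\,dq+\int_0^1H_C(z)\dd t-TC\Big|\le T\qquad\text{for every spurious orbit $z$.}
\end{equation}

\subsection{Genus at least two}
Every map from a sphere or a torus to $\Si$ has degree zero. Hence $\om$ and the first Chern class vanish on all spheres and tori in $\Si\times\Si$. Fix a loop of class $(\al,\al)$ in the diagonal. The action
\[
 \cA_H(z)=-\int_{\bar z}\om+\int_0^1H(z)\dd t ,
\]
where $\bar z$ is a cylinder from the fixed loop to $z$, does not depend on $\bar z$. For a loop in $\{0<\varrho<r_0\}$ the first term equals $\int_zP\,dq$. To see this, let $r$ decrease to $0$ in $\Psi(r,u)$ and use that $\om$ vanishes on the diagonal.

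We need the following standard facts on Floer homology with $\Z_2$-coefficients in this setting; see \cite[Section~2]{PS} and \cite{BPS}. The actions of the orbits of $H$ form a closed nowhere dense set, and for $a<b$ outside this set there is a vector space $HF^{(a,b)}(H)$.
\begin{enumerate}
\item[(F1)] $HF^{(a,b)}(H)=0$ if no action lies in $(a,b)$. For $c>0$ the natural map $HF^{(a,b)}(H)\to HF^{(a+2c,b+2c)}(H)$ is an isomorphism if no action lies in $[a,a+2c]\cup[b,b+2c]$.
\item[(F2)] If $\max|H-H'|<c$, this map factors through $HF^{(a+c,b+c)}(H')$, provided the latter is defined.
\item[(F3)] If the orbits with action in $(a,b)$ form one Morse--Bott nondegenerate circle, then $HF^{(a,b)}(H)\cong H_*(S^1;\Z_2)$; see \cite{CFHW,Poz}.
\end{enumerate}

Choose a hyperbolic metric on $\Si$, with dual norm $|\cdot|_0$, and let $L_\al$ be the length of its unique closed geodesic in the class $\al$. Let $s_0>0$ be so small that $\{0<|P|_0\le s_0\}$ lies in the domain of the coordinates \eqref{eq:canonical}. Fix a smooth function $\be$ on $(0,\infty)$ with $\be'(s)=-T/(\pi s)$ near $0$, $\be''>0$ on $(0,s_0)$, and $\be=0$ on $[s_0,\infty)$. For large $C$ modify $\be$ on $[0,e^{-\pi C}]$ to a smooth function $\be_C$ as follows. It is constant near $0$, it satisfies $0\le-\be_C'\le Te^{\pi C}$ on this interval, and $-\be_C'=L_\al$ at exactly one point of the interval, at which $\be_C''\ne0$.

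The function $H:=\be_C(|P|_0)$ extends smoothly to $\Si\times\Si$ by constants. Since $\cH+\frac1\pi\log|P|_0$ is bounded near the diagonal, we have $\max|H-H_C|<B$ with $B$ independent of $C$.

On $\{|P|_0=s\}$ the flow of $H$ is the hyperbolic geodesic flow with speed $-\be_C'(s)$. So the orbits of $H$ form two circles, one for each solution of $-\be_C'(s)=L_\al$. They are Morse--Bott nondegenerate, because the geodesic is nondegenerate and $\be_C''(s)\ne0$. Their actions are $sL_\al+\be_C(s)$. For the larger value of $s$ this is a number $a_0$ independent of $C$. For the smaller value it is $TC+O(1)$.

Choose $a\in(a_0-2B-1,a_0-2B)$ and $b\in(a_0,a_0+1)$ so that $a+B$ and $b+B$ are not actions of $H_C$. For large $C$, (F1) and (F3) show that $HF^{(a,b)}(H)\to HF^{(a+2B,b+2B)}(H)$ is not zero. By (F2) and (F1), $H_C$ has an orbit with action less than $a_0+B+1$. By \eqref{eq:spurious} this orbit is not spurious if $C$ is large.

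\subsection{The torus}
On the torus the action is multivalued. We pass to the universal cover and truncate the lifts of the diagonal at different heights. We then use a Galerkin approximation and a linking argument, in the tradition of \cite{BR,CZ}.

\medskip\noindent\emph{Step 1: The functional.}
By Moser's theorem \cite{Mos} we may assume that $\Si=\R^2/\Lambda$, that $\Om$ is the standard area form, and that $\al\in\Lambda$. Let $J_0$ be the Euclidean rotation by $\pi/2$. On $\R^2\times\R^2$ we use the coordinates
\[
 m=\tfrac12(p_1+p_2),\qquad\mu=-J_0(p_1-p_2),\qquad\text{in which}\quad\om=dm\wedge d\mu .
\]
The diagonal lifts to the planes $\mu=v$ with $v\in\Lambda':=J_0\Lambda$, and
\begin{equation}\label{eq:logbound}
 \cH+\tfrac1\pi\log\dist(\mu,\Lambda')\quad\text{is bounded.}
\end{equation}
Let $3s_0$ be the minimal length of a nonzero vector of $\Lambda'$. Increase $C_0$ so that $\cH>C_0-1$ implies $\dist(\mu,\Lambda')<s_0$. Given $R_1>0$ and $C\ge C_0$, set $C_v=C_0$ if $v\cdot\al<-R_1$ and $C_v=C$ otherwise. Define
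\[
 \wt H(m,\mu):=H_{C_v}(m,\mu),\qquad\text{where $v$ is a point of $\Lambda'$ nearest to $\mu$,}
\]
and $\be(\mu):=\wt H(0,\mu)$. The function $\wt H$ is smooth and bounded, with bounded gradient. By \eqref{eq:logbound} there is a constant $B$, independent of $R_1$ and $C$, such that
\begin{equation}\label{eq:B}
 |\wt H-\be|\le B,\qquad\be\ge-B,\qquad\be(\mu)\le B\ \text{ for }|\mu|=s_0 .
\end{equation}
Moreover $\be(0)=\be(J_0\al)=TC$. Put $B'=2B+s_0|\al|$ and choose
\[
 R_1=TC_0+T+B'+2,\qquad TC=R_1+T+B'+2 .
\]

For curves $z=(m,\mu)$ with $m(t+1)=m(t)+\al$ and $\mu(t+1)=\mu(t)$ consider
\[
 \cA(z)=\int_0^1\big(\mu\cdot\dot m+\wt H(z)\big)\dd t .
\]
This functional is invariant under the translations by $(l,0)$, $l\in\Lambda$, and by $(\al/2,-J_0\al)$. Indeed, these are deck transformations which preserve $\mu\cdot\al$, and hence the heights $C_v$. A critical point of $\cA$ either yields the desired solution, or it is the lift of a spurious orbit of $H_{C_v}$ near a plane $\mu=v$. In the second case Stokes' theorem gives $\int\mu\cdot dm=v\cdot\al+\int P\,dq$. By \eqref{eq:spurious} we then have $|\cA(z)-v\cdot\al-TC_v|\le T$, and our choices imply $|\cA(z)|\ge B'+2$. It therefore suffices to find a critical point with $|\cA|\le B'+1$.

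\medskip\noindent\emph{Step 2: Linking.}
Let $Y_n$ be the space of $\R^2$-valued trigonometric polynomials of degree at most $n$ with mean zero. We use the $L^2$-norm and write $\Pi_n$ for the orthogonal projection onto $Y_n$. Restrict $\cA$ to the space $X_n$ of curves
\[
 m=t\al+\bar m+\wt m,\qquad\mu=\bar\mu+\wt\mu,\qquad\bar m,\bar\mu\in\R^2,\quad\wt m,\wt\mu\in Y_n .
\]
Set
\[
 \zeta=\dot{\wt m}+\Pi_n\int_0^1\nabla\be(\bar\mu+s\wt\mu)\dd s,\qquad\zeta_\pm=\tfrac12(\wt\mu\pm\zeta).
\]
Differentiation is invertible on $Y_n$, so $(\bar m,\bar\mu,\zeta_+,\zeta_-)$ are global coordinates on $X_n$. In these coordinates
\[
 \int_0^1\big(\mu\cdot\dot m+\be(\mu)\big)\dd t=\bar\mu\cdot\al+\be(\bar\mu)+\|\zeta_+\|^2-\|\zeta_-\|^2 ,
\]
and $\cA$ differs from this expression by at most $B$. Consider
\[
\begin{aligned}
 S&=\{|\bar\mu|=s_0,\ \zeta_+=0\},\\
 D&=\{\bar m=0,\ \bar\mu\in[0,1]J_0\al,\ \|\zeta_+\|^2\le2B'+1,\ \zeta_-=0\}.
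\end{aligned}
\]
By \eqref{eq:B} we have $\cA\le B'$ on $S$, $\cA\ge-B'$ on $D$, and $\cA\ge B'+1$ on the relative boundary $\pa D$. The map $(|\bar\mu|-s_0,\zeta_+):X_n\to\R\times Y_n$ has zero set $S$, and its restriction to $D$ has degree $\pm1$. Hence every continuous map $\phi:D\to X_n$ which is the identity on $\pa D$ meets $S$. It follows that
\[
 -B'\le\sup_\phi\min_D\cA\circ\phi\le B'<\min_{\pa D}\cA .
\]
The minimax principle \cite[Theorem~2.8]{Wil}, applied to $-\cA$, gives a Palais--Smale sequence at this level. In particular there is $z_n\in X_n$ with $|\cA(z_n)|\le B'+1$ and $\|\nabla(\cA|_{X_n})(z_n)\|\le1/n$.

\medskip\noindent\emph{Step 3: Passage to the limit.}
Let $\Pi_n'$ be the projection onto $\R^2\oplus Y_n$. Then
\begin{equation}\label{eq:galerkin}
 \dot m_n=-\Pi_n'\pa_\mu\wt H(z_n)+o(1),\qquad\dot\mu_n=\Pi_n'\pa_m\wt H(z_n)+o(1)\qquad\text{in }L^2 .
\end{equation}
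So $\dot z_n$ is bounded in $L^2$. Since $\cA(z_n)$ and $\wt H$ are bounded, so is $\bar\mu_n\cdot\al$. After applying the translations from Step~1 we may assume that $z_n$ is bounded in $H^1(0,1)$. A subsequence converges uniformly, and then in $H^1$ by \eqref{eq:galerkin}. The limit is a critical point of $\cA$ with $|\cA|\le B'+1$. This completes the proof of Theorem~\ref{thm:global}. \qed

\end{document}
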